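\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Stck}{{\rm Stck}}

\title[Modular quotients and the Grothendieck ring]{Modular quotients of vector spaces and\\ the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p>0$ and let $G$ be a finite group of triangular matrices acting on $V=k^n$, for instance any $p$-subgroup of ${\rm GL}(V)$. We show that $V/G$ is piecewise isomorphic to affine $n$-space. In particular $[V/G]=\LL^n$ in the Grothendieck ring of $k$-varieties. The same holds for semilinear actions. This answers a question of Esnault and Viehweg for all finite groups with a normal Sylow $p$-subgroup and abelian quotient, over fields with enough roots of unity. In the modular case the formula was known for abelian groups, and only after identifying universally homeomorphic varieties. We also lift Hartmann's quotient map on the equivariant Grothendieck ring to the unmodified ring, and we express the class of $V/G$ for an arbitrary finite group in terms of classifying stacks.
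\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field, $G$ a finite group and $V$ a representation of $G$ of dimension $n$, with quotient variety $V/G=\Spec k[V]^G$. The ring $k[V]^G$ is seldom a polynomial ring, so one asks in what weaker sense $V/G$ resembles the affine space $\Af^n$. On the birational level there is a classical answer, due to Kuniyoshi and Gasch\"utz \cite{Ga} for $p$-groups in characteristic $p$, and to Miyata in general:

\begin{thm}[\cite{Mi}]\label{miyata}
If $G$ preserves a complete flag of subspaces of $V$, then $V/G$ is rational over $k$.
\end{thm}

This describes a dense open subset of $V/G$. The whole variety is taken into account by its class in the \emph{Grothendieck ring} $K_0(\Var_k)$. This ring is generated by the classes $[X]$ of $k$-varieties, subject to $[X]=[Z]+[X\setminus Z]$ for closed $Z\subseteq X$. One sets $\LL:=[\Af^1]$. Esnault and Viehweg \cite{EV} asked when
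\begin{equation}\label{question}
[V/G]=\LL^n\quad\text{in }K_0(\Var_k).
\end{equation}
For abelian groups over $\mathbb{C}$ the formula is due to Looijenga \cite{Lo}, who needed it in order to form quotients of equivariant motivic classes. In \cite{EV} it is extended to semilinear actions of abelian groups, over fields of characteristic zero with enough roots of unity. Ekedahl \cite{Ek2} showed that it fails over $\mathbb{C}$ for certain non-abelian groups.

From now on $k$ has characteristic $p>0$. If $p$ divides $|G|$, then passing to invariants is not exact. For a closed $G$-stable subvariety $Z\subseteq V$, the map $Z/G\to V/G$ is a universal homeomorphism onto its image, but it can be inseparable.

\begin{ex}\label{first_ex}
Let $G=\langle g\rangle\cong C_p$ act on $k[x_1,y_1,x_2,y_2]$ by $g(x_i)=x_i$ and $g(y_i)=y_i+x_i$. The invariants are generated by $x_1,x_2$, the norms $N_i=y_i^p-x_i^{p-1}y_i$ and $u=x_1y_2-x_2y_1$ (see \cite{CW}), with the relation
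$$u^p-(x_1x_2)^{p-1}u=x_1^pN_2-x_2^pN_1.$$
The loci $x_1\ne0$, $x_1=0\ne x_2$ and $x_1=x_2=0$ have classes $(\LL-1)\LL^3$, $(\LL-1)\LL^2$ and $\LL^2$, so (\ref{question}) holds. The fixed plane $V^G$ maps to the third locus by $(y_1,y_2)\mapsto(y_1^p,y_2^p)$, which is not birational.
\end{ex}

Here the inseparable image of a plane happens to be a plane, but in general such an image need not be rational. For this reason modular quotients have been studied in the \emph{modified} ring $K_0^{\rm mod}(\Var_k)$ of \cite{NS}, in which $[X]=[Y]$ is imposed for every universal homeomorphism $X\to Y$; see also \cite{Ya}. The closest earlier result is due to Hartmann \cite{Ha}. For abelian $G$ and fields with enough roots of unity she proved (\ref{question}) if $p\nmid|G|$, and she proved its image in $K_0^{\rm mod}(\Var_k)$ otherwise. As far as we know, it is undecided whether $K_0(\Var_k)\to K_0^{\rm mod}(\Var_k)$ is injective, and (\ref{question}) itself has remained open even for abelian $p$-groups.

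Two varieties are \emph{piecewise isomorphic}, written $X\approx Y$, if they have finite partitions into locally closed subvarieties $X_i$ and $Y_i$ with $X_i\cong Y_i$. This implies $[X]=[Y]$. The converse is known to fail over $\mathbb{C}$ (see \cite{Bor}). Our main result strengthens Theorem \ref{miyata} without any additional hypothesis:

\begin{thm}\label{main}
Let $G$ be a finite group acting on a field $K$, not necessarily faithfully, with $K^G=k$. Let $V$ be an $n$-dimensional $K$-vector space with a semilinear $G$-action which preserves a complete flag of $K$-subspaces. Then
$$V/G\approx\Af^n_k.$$
In particular $[V/G]=\LL^n$ in $K_0(\Var_k)$.
\end{thm}
\begin{proof}
This is proved at the end of Section \ref{sec_strata}.
\end{proof}

Linear actions are the case $K=k$. For the following groups a stable flag always exists.

\begin{df}
A finite group $G$ is called {\bf $k$-triangular} if it has a normal Sylow $p$-subgroup $P$, the group $G/P$ is abelian, and $k$ contains a root of unity whose order is the exponent of $G/P$.
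\end{df}

This property passes to subgroups. Every $p$-group is $k$-triangular. If $k$ is algebraically closed, then so are all finite abelian groups and all Galois groups of finite extensions of $k((t))$.

\begin{cor}\label{main_cor}
If $G$ is $k$-triangular, then the conclusion of Theorem \ref{main} holds for every linear or semilinear representation of $G$.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{flags}.
\end{proof}

The purpose of \cite{Ha} was to define a quotient map on the equivariant Grothendieck ring $K_0^G(\Var_S)$ over a $G$-variety $S$; we recall this ring in Section \ref{sec_lines}. For abelian $G$ of order divisible by $p$, that map takes its values in the modified ring. We remove the modification by introducing a \emph{stratified quotient} $Q_G(X)$, obtained by separating the points of $X$ according to their inertia groups before dividing by $G$.

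\begin{thm}\label{quot_intro}
Let $G$ be $k$-triangular. Then $[X]\mapsto[Q_G(X)]$ defines an additive map
$$K_0^G(\Var_S)\to K_0(\Var_{S/G}).$$
Its composition with the projection to the modified ring is $[X]\mapsto[X/G]$. If all inertia groups on $X$ have order prime to $p$, then $[Q_G(X)]=[X/G]$.
\end{thm}
\begin{proof}
See Lemma \ref{Q_basic} and Corollary \ref{bundles}.
\end{proof}

For general groups we work in the Grothendieck ring of algebraic stacks $K_0(\Stck_k)$. By \cite{Ek1} it is the localization of $K_0(\Var_k)$ at $\LL$ and all $\LL^i-1$ with $i\ge1$. A \emph{section} of $G$ is a quotient of a subgroup.

\begin{thm}\label{general_intro}
Let $G$ be any finite group and $V$ an $n$-dimensional linear representation over $k$. Then $[V/G]=[Q_G(V)]$ in $K_0(\Stck_k)$, and this class is a $\mathbb{Z}[\LL]$-linear combination of the classes $[B\Gamma]$ of the classifying stacks of sections $\Gamma$ of $G$. If $[B\Gamma]=1$ for all sections, then $[V/G]=\LL^n$ in $K_0(\Stck_k)$.
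\end{thm}
\begin{proof}
See Section \ref{sec_general}.
\end{proof}

Stratifying by stabilizers is a standard device in this subject (see \cite{Ek2}), and induction along a flag is used in \cite{Mi} and \cite{Ha}. What has to be added is control of the inseparable maps. If $H$ acts linearly, then the translations by $V^H$ commute with $H$. The image of $V^H$ in $V/H$ is therefore an orbit of the vector group $V^H$, and so it is the quotient of $V^H$ by an infinitesimal subgroup. We run the induction for all such quotients simultaneously.

Section \ref{sec_Q} introduces stratified quotients, and Section \ref{sec_lines} computes them for equivariant fibrations in affine lines. In Section \ref{sec_models} we show that the stratified quotient of the complement of a subspace arrangement is unchanged, up to piecewise isomorphism, on dividing by an infinitesimal subgroup. Section \ref{sec_strata} identifies the strata of $V/G$ and completes the proof of Theorem \ref{main}. Section \ref{sec_general} deals with arbitrary groups and with a non-linear example. A cancellation property of affine space is proved in the Appendix.

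\medskip
{\bf Notation}: A \emph{variety} is a reduced quasi-projective $k$-scheme, not necessarily irreducible or geometrically reduced. Locally closed subsets carry the reduced structure. Points are scheme points, and $\kappa(x)$ is the residue field of $x$. A \emph{piecewise isomorphism} between constructible subsets of varieties is a bijection which is given by isomorphisms of varieties on the members of a finite locally closed partition. Such maps can be composed, inverted and restricted to constructible subsets. A \emph{$G$-variety} is a variety with an action of the finite group $G$ by $k$-automorphisms. Actions need not be faithful. The stabilizer of a subset $W$ is denoted by $G_W$.

\section{Inertia groups and stratified quotients}\label{sec_Q}

Let $X$ be a $G$-variety and $x\in X$. The \emph{decomposition group} $D(x)$ is the stabilizer of $x$. The \emph{inertia group} $I(x)$ is the kernel of the action of $D(x)$ on $\kappa(x)$. The action on $X$ is \emph{free} if all inertia groups are trivial, and in that case $X\to X/G$ is an \'etale $G$-torsor (\cite{SGA}, Expos\'e V, \S2). An equivariant universal homeomorphism preserves inertia groups, since its residue field extensions are purely inseparable.

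We use the following classical result; see \cite{Bou}, Chapter V, \S2, no.~2.

\begin{thm}\label{bourbaki}
Let $x\in X$, and let $y$ and $z$ be its images in $X/G$ and $X/I(x)$. Then $\kappa(x)/\kappa(y)$ is a normal extension with automorphism group $D(x)/I(x)$, and $\kappa(z)$ is the separable closure of $\kappa(y)$ in $\kappa(x)$. In particular $\kappa(z)^{D(x)}=\kappa(y)$.
\end{thm}

For $H\le G$ put $X_H:=\{x\in X\mid I(x)=H\}$. The condition $g\in I(x)$ is closed in $x$, so $X_H$ is locally closed. The group $N_G(H)/H$ acts freely on it.

\begin{df}
Let $X^\flat$ be the disjoint union of the varieties $X_H$ for $H\le G$. The {\bf stratified quotient} of $X$ is
$$Q_G(X):=X^\flat/G=\coprod_H X_H/N_G(H),$$
where the last union runs over representatives of the conjugacy classes of subgroups.
\end{df}

If $I(x)$ is locally constant in $x$, then $Q_G(X)=X/G$. Dividing $G$ by a normal subgroup which acts trivially does not change $Q_G(X)$.

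\begin{lemma}\label{Q_basic}
Let $X$ be a $G$-variety.
\begin{enumerate}
\item If $X$ is partitioned into finitely many $G$-stable locally closed subsets $X_i$, then $Q_G(X)\approx\coprod_iQ_G(X_i)$.
\item If $N\le G$ and $X=\coprod_{g\in G/N}gY$ for an $N$-stable open and closed subset $Y$, then $Q_G(X)\cong Q_N(Y)$.
\item The map $Q_G(X)\to X/G$ is piecewise a universal homeomorphism. It is a piecewise isomorphism if all inertia groups have order prime to $p$.
\end{enumerate}
All of these identifications are compatible with the maps to $X/G$.
\end{lemma}
\begin{proof}
(1): The map $X_H\to X_H/N_G(H)$ is an \'etale torsor. By descent, each $(X_i)_H/N_G(H)$ is a locally closed subvariety of $X_H/N_G(H)$, and these subvarieties form a partition.

(2): The inertia groups of points of $Y$ lie in $N$, so $X^\flat=\coprod_{g\in G/N}gY^\flat$.

(3): The map is bijective. At the image of $x$ its residue field extension is $\kappa(x)^{D(x)}/\kappa(y)$, which is purely inseparable by Theorem \ref{bourbaki}. A quasi-finite map is finite over a dense open subset of its target, so the first claim follows by noetherian induction. If $p\nmid|I(x)|$, then averaging over $I(x)$ shows that $\kappa(z)=\kappa(x)$. Hence $\kappa(x)^{D(x)}=\kappa(y)$, and Lemma \ref{pointwise} applies.
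\end{proof}

\section{Equivariant fibrations in affine lines}\label{sec_lines}

The next result holds for every finite group.

\begin{prp}\label{lines}
Let $E\to B$ be a morphism of $G$-varieties whose scheme-theoretic fibre over each $b\in B$ is isomorphic to $\Af^1_{\kappa(b)}$. Then $Q_G(E)\approx Q_G(B)\times\Af^1$, compatibly with the maps to $B/G$.
\end{prp}
\begin{proof}
By noetherian induction and Lemma \ref{Q_basic} (1), it suffices to prove the claim over some non-empty $G$-stable open subset of $B$. By Lemma \ref{Q_basic} (2) we can then assume that $B=\Spec R$ for a domain $R$, and we are free to invert non-zero elements of $R^G$. Every non-zero element of $R$ divides its norm and can therefore be made a unit.

Spreading out the generic fibre, we can assume that $E=\Spec R[t]$. We can also assume that $G$ acts faithfully on $E$, and that $G/H$ acts freely on $B$, where $H$ is the kernel of the action on $B$. Then $Q_G(B)=B/G$, and all inertia groups on $E$ lie in $H$.

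\emph{Step 1: the invariants of $H$.} For $h\in H$ write $h(t)=\alpha_ht+\beta_h$ with $\alpha_h\in R^\times$ and $\beta_h\in R$. The homomorphism $h\mapsto\alpha_h$ has cyclic image of order $e$ prime to $p$. Its kernel $T$ embeds into $(R,+)$ and is the normal Sylow $p$-subgroup of $H$, so $T\unlhd G$. We make the $\beta_h$ with $1\ne h\in T$ into units. Then $T$ acts freely on $E$. The polynomial
$$s:=\prod_{h\in T}(t+\beta_h)$$
is $T$-invariant and monic of degree $|T|$. An invariant of smaller degree takes the same value at all $\beta_h$ and is constant. Division with remainder therefore gives $R[t]^T=R[s]$.

Suppose that $e>1$. A generator $hT$ of $H/T$ acts by $s\mapsto\zeta s+\gamma$, where $\zeta=\alpha_h^{|T|}$ has order $e$. The element $\zeta-1$ is non-zero and algebraic over $k$, hence a unit. Replacing $s$ by $s+\gamma/(\zeta-1)$, we can assume that $\gamma=0$. Thus for every $e$ we have
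$$R[t]^H=R[u]\quad\text{with }u:=s^e.$$

\emph{Step 2: $Q_G(E)\approx E/G$.} If $e=1$, then $G$ acts freely on $E$ and there is nothing to prove. Let $e>1$ and let $Z\subseteq E$ be defined by $s=0$. Then $Z\to B$ is a $T$-torsor, being the restriction of $E\to E/T$ to the zero section.

Outside $Z$ the inertia groups are trivial, because $T$ acts freely on $E$ and $H/T$ acts freely on $\Spec R[s,s^{-1}]$. On $Z$ they have order $e$, because $H$ permutes the $|T|$ points of each geometric fibre transitively. In particular $Z$ is $G$-stable. Since $Z$ is \'etale over $B$, the fixed locus in $Z$ of any $h\in H$ is open and closed. So inertia is locally constant on $Z$, and $Q_G(Z)=Z/G=B/G$. Lemma \ref{Q_basic} (1) gives
$$Q_G(E)\approx B/G\ \sqcup\ (E\setminus Z)/G.$$
Now apply the same lemma to the free action of $G/H$ on $E/H=\Spec R[u]$, partitioned into the locus $u=0$ and its complement. It shows that the right hand side is piecewise isomorphic to $E/G$.

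\emph{Step 3: $E/G\cong B/G\times\Af^1$ after shrinking $B$.} Let $F$ be the fraction field of $R$. The group $G/H={\rm Gal}(F/F^G)$ acts semilinearly on $F\oplus Fu$. By Galois descent this space is spanned by invariants, so there is an invariant $u'=au+b$ with $a\ne0$. We can assume that $a\in R^\times$ and $b\in R$. Then $R[t]^G=R[u']^G=R^G[u']$.
\end{proof}

\begin{lemma}\label{flags}
Let $G$ be $k$-triangular and let it act by $k$-automorphisms on a field $F\supseteq k$. Then every finite-dimensional $F$-vector space $M$ with a semilinear $G$-action has a $G$-stable complete flag.
\end{lemma}
\begin{proof}
Let $M\ne0$ and regard it as a $kG$-module. The Sylow subgroup $P$ has a non-zero fixed vector, and $G/P$ acts diagonalizably on $M^P$. So $M$ contains a common eigenvector $v$ of $G$. The line $Fv$ is $G$-stable, and we apply induction to $M/Fv$.
\end{proof}

An \emph{equivariant affine bundle} of rank $d$ is a Zariski locally trivial $\Af^d$-bundle $E\to B$ with affine-linear transition maps, together with compatible $G$-actions which are affine-linear on the fibres. The group $K_0^G(\Var_S)$ is generated by the classes of $G$-varieties with an equivariant map to $S$. The relations are $[X]=[Z]+[X\setminus Z]$ for closed $G$-stable $Z$, and $[E]=[E']$ for equivariant affine bundles of the same rank over the same base. Lemma \ref{Q_basic} and the following result therefore prove Theorem \ref{quot_intro}.

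\begin{cor}\label{bundles}
Let $G$ be $k$-triangular and $E\to B$ an equivariant affine bundle of rank $d$. Then $Q_G(E)\approx Q_G(B)\times\Af^d$, compatibly with the maps to $B/G$.
\end{cor}
\begin{proof}
As before we can assume that $B=\Spec R$ for a domain $R$ with fraction field $F$, and we may shrink $B$. Apply Lemma \ref{flags} to the space of affine-linear functions on the generic fibre, taken modulo constants. This gives coordinates $t_1,\dots,t_d$ such that each $F+Ft_1+\dots+Ft_i$ is $G$-stable. After shrinking, $E=\Spec R[t_1,\dots,t_d]$ and each $R[t_1,\dots,t_i]$ is $G$-stable. Now apply Proposition \ref{lines} $d$ times.
\end{proof}

\section{Inseparable models of a representation}\label{sec_models}

In this section and the next, $K/k$ is a finite extension on which $G$ acts by $k$-automorphisms, and $V$ is a finite-dimensional $K$-vector space with a semilinear $G$-action. We allow $K^G$ to be larger than $k$, so that we can pass to subgroups. We regard $V$ both as a vector group over $K$ and as a $G$-variety over $k$. We call $V$ \emph{flagged} if it has a $G$-stable complete flag. In that case every subspace $W$ is flagged for $G_W$, as one sees by intersecting the flag with $W$.

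\begin{df}
A {\bf model} of $V$ is a quotient group $U=V/J$, where $J$ is a $G$-stable infinitesimal closed $K$-subgroup scheme of $V$.
\end{df}

We refer to \cite{DG} for quotients of group schemes. A model is a smooth affine $K$-group and a $G$-variety, and $V\to U$ is an equivariant finite universal homeomorphism. For a subspace $W\le V$, the image of $W$ in $U$ is the closed subgroup
$$U_W:=W/(W\cap J).$$
It is a model of $W$ for the group $G_W$. If $W$ is $G$-stable, then $U/U_W$ is a model of $V/W$.

\begin{prp}\label{models}
If $V$ is flagged of dimension $n$ and $U$ is a model of $V$, then $Q_G(U)\approx\Af^n_{K^G}$ over $K^G$.
\end{prp}
\begin{proof}
We can assume that $k=K^G$. For $n=0$ we have $U=\Spec K$ and $Q_G(U)=\Spec k$. Otherwise let $W\le V$ be the line of the flag. An infinitesimal subgroup of $\mathbb{G}_a$ is the kernel of a power of Frobenius, so $U_W\cong\mathbb{G}_a$ over $K$. Hence $U\to U/U_W$ is a $\mathbb{G}_a$-torsor, and all its fibres are affine lines over the respective residue fields. The claim follows from Proposition \ref{lines} and induction.
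\end{proof}

An \emph{arrangement} in $V$ is a finite $G$-stable set $\A$ of $K$-subspaces which contains $V$ and is closed under intersections. For $W\in\A$, let $W^\circ$ be the complement in $W$ of the members of $\A$ properly contained in $W$. These locally closed subvarieties partition $V$. The members of $\A$ contained in $W$ form an arrangement in $W$ for the group $G_W$. If $M$ is a model of $W$, then $M^\circ$ denotes the image of $W^\circ$ in $M$.

If $gW\ne W$, then $gW$ does not meet $W^\circ$. So for every model $U$ of $V$, the union of the translates of $U_W^\circ$ is locally closed, and each translate is open and closed in that union. Let $\A/G$ denote a set of orbit representatives. Lemma \ref{Q_basic} gives
\begin{equation}\label{recursion}
Q_G(U)\approx\coprod_{W\in\A/G}Q_{G_W}(U_W^\circ).
\end{equation}

\begin{prp}\label{independence}
Let $V$ be flagged, $\A$ an arrangement in $V$ and $U$ a model of $V$. Then $Q_G(U^\circ)\approx Q_G(V^\circ)$.
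\end{prp}
\begin{proof}
We use induction on $n=\dim_KV$, for all groups and ground fields at once. The case $n=0$ is trivial. We can assume that $k=K^G$. Put
$$D(U):=\coprod_{W\in\A/G,\ W\ne V}Q_{G_W}(U_W^\circ).$$
This variety has dimension less than $n$, and $D(U)\approx D(V)$ by induction. From (\ref{recursion}) and Proposition \ref{models} we obtain
$$Q_G(U^\circ)\sqcup D(V)\approx\Af^n_k\approx Q_G(V^\circ)\sqcup D(V).$$
By Proposition \ref{cancel} we may cancel $D(V)$.
\end{proof}

\section{The strata of a linear quotient}\label{sec_strata}

Let $G_0$ be the kernel of the action of $G$ on $K$. It acts $K$-linearly on $V$ and contains all inertia groups. From now on we use the arrangement
$$\A:=\{V^H\mid H\le G_0\}.$$
For $W\in\A$ let $H_W\le G_0$ be the subgroup fixing $W$ pointwise. Then $W=V^{H_W}$ and $G_W=N_G(H_W)$. The smallest member of $\A$ containing a point $x$ is $V^{I(x)}$. Therefore $W^\circ$ is exactly the set of points with inertia group $H_W$, and
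\begin{equation}\label{QV}
Q_G(V)=\coprod_{W\in\A/G}W^\circ/G_W.
\end{equation}
The quotient $V/G$ has a similar description, in which each $W$ is replaced by a model. No flag is needed for this.

\begin{prp}\label{strata}
For every $W\in\A$ there is a model $M(W)=W/J_W$ of $W$, for the group $G_W$, such that
$$V/G\approx\coprod_{W\in\A/G}M(W)^\circ/G_W.$$
The subgroup scheme $J_W$ is stable under the scalar action of $\mathbb{G}_m$.
\end{prp}
\begin{proof}
Fix $W\in\A$ and put $H:=H_W$. The translation action $W\times_KV\to V$ commutes with $H$. Invariants commute with flat base change, so this action descends to an action of the $K$-group $W$ on $V/H$. Let $o\in(V/H)(K)$ be the image of $0$. The orbit map of $o$ is the composition
$$\omega:\ W\hookrightarrow V\to V/H,$$
which is finite. Let $J_W=\omega^{-1}(o)$ be the scheme-theoretic stabilizer of $o$. Its only geometric point is $0$, because the $H$-orbit of $0$ is $\{0\}$. So $J_W$ is infinitesimal. Both $G_W$ and $\mathbb{G}_m$ act on $V/H$ and preserve $o$, and $\omega$ is equivariant for both. Hence they preserve $J_W$.

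The induced map $M(W):=W/J_W\to V/H$ is a finite monomorphism and therefore a closed immersion. Composing with $V/H\to V/G$, and letting $W$ vary, we obtain a morphism
$$\psi:\ \coprod_{W\in\A/G}M(W)^\circ/G_W\to V/G.$$
It is bijective, since every $G$-orbit in $V$ meets exactly one of the chosen sets $W^\circ$, and meets it in a single $G_W$-orbit.

Let $x\in W^\circ$, so that $I(x)=H$ and $D(x)\le G_W$. Let $z$, $y'$ and $y$ be the images of $x$ in $M(W)^\circ$, in $M(W)^\circ/G_W$ and in $V/G$. Then
$$\kappa(y)\subseteq\kappa(y')\subseteq\kappa(z)^{D(x)}.$$
As $M(W)$ is a closed subscheme of $V/H$, the field $\kappa(z)$ is also the residue field of the image of $x$ in $V/I(x)$. So $\kappa(z)^{D(x)}=\kappa(y)$ by Theorem \ref{bourbaki}. Thus $\psi$ induces isomorphisms on all residue fields, and Lemma \ref{pointwise} finishes the proof.
\end{proof}

In Example \ref{first_ex} the group $J_W$ attached to $W=V^G$ is $\alpha_p\times\alpha_p$.

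\begin{proof}[Proof of Theorem \ref{main}]
Each $W\in\A$ is flagged for $G_W$. On both $W^\circ$ and $M(W)^\circ$ all inertia groups equal $H_W$, so ordinary and stratified quotients agree there. Proposition \ref{independence} now gives
$$M(W)^\circ/G_W\approx W^\circ/G_W.$$
By Proposition \ref{strata} and (\ref{QV}) it follows that $V/G\approx Q_G(V)$. Finally $Q_G(V)\approx\Af^n_k$ by Proposition \ref{models}.
\end{proof}

\section{Arbitrary groups and non-linear actions}\label{sec_general}

Now let $K=k$. Recall from \cite{Ek1} that $K_0(\Stck_k)$ is generated by the algebraic stacks of finite type over $k$ with affine stabilizers. It is subject to the scissor relations and to $[\mathcal E]=\LL^m[\mathcal X]$ for every vector bundle $\mathcal E\to\mathcal X$ of rank $m$. For a variety $X$ with an action of a finite group $\Gamma$, we write $\langle X,\Gamma\rangle$ for the class of the quotient stack. It equals $[X/\Gamma]$ if the action is free. We call a model $W/J$ \emph{homogeneous} if $J$ is stable under $\mathbb{G}_m$.

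\begin{lemma}\label{homogeneous}
Let $M$ be a homogeneous model of a linear representation $W$ of $\Gamma$. Then $\langle M,\Gamma\rangle=\LL^{\dim W}[B\Gamma]$.
\end{lemma}
\begin{proof}
The ring $k[M]$ is a smooth graded subalgebra of $k[W]$, hence a polynomial ring on homogeneous generators. Let $R_i$ be the subalgebra generated in degrees at most $i$. Then $R_i=R_{i-1}[y_1,\dots,y_m]$ is a polynomial extension, where the $y_j$ are the generators of degree $i$. The free $R_{i-1}$-module with basis $1,y_1,\dots,y_m$ is $\Gamma$-stable.

The symmetric algebra of this module defines an equivariant vector bundle of rank $m+1$ over $\Spec R_{i-1}$. Let $w$ be the invariant linear function given by the basis element $1$. The locus $w=0$ is an equivariant vector bundle of rank $m$, and its complement is $\mathbb{G}_m\times\Spec R_i$. Hence
$$(\LL-1)\langle\Spec R_i,\Gamma\rangle=(\LL^{m+1}-\LL^m)\langle\Spec R_{i-1},\Gamma\rangle.$$
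Since $\LL-1$ is invertible, the claim follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general_intro}]
We use a recursion over subspaces of the kind employed in \cite{Ek2}. Let $M$ be as in Lemma \ref{homogeneous} and let $\mathcal B$ be an arrangement in $W$. The partition used for (\ref{recursion}) gives
\begin{equation}\label{stack_rec}
\LL^{\dim W}[B\Gamma]=\sum_{W'\in\mathcal B/\Gamma}\langle M_{W'}^\circ,\Gamma_{W'}\rangle,
\end{equation}
and each $M_{W'}$ is a homogeneous model of $W'$. By induction on $\dim W$, the class $\langle M^\circ,\Gamma\rangle$ does not depend on $M$. The same induction shows that it is a $\mathbb{Z}[\LL]$-linear combination of classes $[B\Delta]$ with $\Delta\le\Gamma$.

Now take $W\in\A$ and $\Gamma=G_W/H_W$. This group acts freely on $W^\circ$ and on $M(W)^\circ$, so $[M(W)^\circ/G_W]=[W^\circ/G_W]$. The first two assertions follow from Proposition \ref{strata} and (\ref{QV}).

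For the last assertion, define $P(\Gamma,W)\in\mathbb{Z}[\LL]$ recursively by
$$\LL^{\dim W}=\sum_{W'\in\mathcal B/\Gamma}P(\Gamma_{W'},W'),$$
where $W\in\A$ and $\mathcal B$ consists of the members of $\A$ contained in $W$. This polynomial depends on $\Gamma$ only through its permutation action on $\mathcal B$. If all sections of $G$ have class $1$, then comparison with (\ref{stack_rec}) gives
$$[W^\circ/G_W]=P(G_W/H_W,W)=P(G_W,W).$$
Therefore $[V/G]=\sum_{W\in\A/G}P(G_W,W)=\LL^n$.
\end{proof}

Proposition \ref{lines} shows that $Q_G(\Af^n)\approx\Af^n$ for every triangular \emph{polynomial} action. In contrast, Proposition \ref{strata} depends on linearity, as the following computation shows.

\begin{prp}\label{nonlinear}
Let $f\in R=k[x_1,\dots,x_r]$ and let $Z\subseteq\Af^{r+1}$ be the hypersurface $z^p=f$. Put $b:=z^p-a^{p-1}z-f\in R[a,z,y]$, and let $G=\langle g\rangle$ act on $R[a,z,y]$ over $R[a]$ by
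$$g(z)=z+a,\qquad g(y)=y+b.$$
Then $|G|=p$ and $[\Af^{r+3}/G]=\LL^{r+3}+\LL\,(\LL^r-[Z])$.
\end{prp}
\begin{proof}
The element $b$ is invariant, so $g$ has order $p$. The fixed locus is defined by the ideal $(a,b)$ and equals $Z\times\Af^1$. The action on its complement is free. By Proposition \ref{lines} the quotient of this complement has class $\LL^{r+3}-\LL[Z]$.

It remains to find the image of the fixed locus. For an invariant $\phi$ we have
$$0=g(\phi)-\phi\equiv a\,\partial_z\phi+b\,\partial_y\phi\pmod{(a,b)^2}.$$
As $a,b$ is a regular sequence, both derivatives lie in $(a,b)$. The derivations $\partial_z$ and $\partial_y$ descend to $R[a,z,y]/(a,b)=R[z,y]/(z^p-f)$, where their common kernel is $R[y^p]$. Conversely $R$ and $y^p-b^{p-1}y$ are invariant. So the image of the fixed locus is $\Spec R[y^p]\cong\Af^{r+1}$, and the formula follows.
\end{proof}

Thus (\ref{question}) can hold for all triangular polynomial actions of $C_p$ only if $\LL[Z]=\LL^{r+1}$ for every hypersurface $z^p=f$. This equality holds in the modified ring. We do not decide whether it can fail in $K_0(\Var_k)$.

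\section{Appendix on piecewise isomorphisms}

Here $k$ is an arbitrary field. The first lemma is well known (compare \cite{NS}).

\begin{lemma}\label{pointwise}
A bijective morphism of varieties $X\to Y$ which induces isomorphisms on all residue fields is a piecewise isomorphism.
\end{lemma}
\begin{proof}
The fibre over a generic point $y$ of $Y$ is reduced, being a localization of $X$. So it equals $\Spec\kappa(y)$, and the morphism is an isomorphism over a neighbourhood of $y$. Now use noetherian induction.
\end{proof}

We call a subset of $\Af^n$ \emph{thin} if it is constructible and not dense.

\begin{lemma}\label{moving}
Let $D\subseteq\Af^n$ be thin and let $F\subsetneq\Af^n$ be closed. Then there is a finite set $S\subseteq D$ of closed points such that $D\setminus S$ is piecewise isomorphic to a thin subset disjoint from $F$.
\end{lemma}
\begin{proof}
We use noetherian induction on the closure $\overline D$, for all $F$ at once. If $D$ is finite, take $S=D$. Otherwise $n\ge2$, and $\overline D$ has a component of positive dimension. Let $x\in D$ be its generic point, with coordinates $\xi_1,\dots,\xi_n\in\kappa(x)$. We can assume that $\xi_1$ is transcendental over $k$.

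We first find an automorphism $\alpha$ of $\Af^n_k$ with $\alpha(x)\notin F$. Let $\phi\ne0$ be a polynomial vanishing on $F$. Each set $\xi_j+k[\xi_1]$ contains infinitely many transcendental elements, because any two of its algebraic elements differ by an element of $k$. A non-zero polynomial cannot vanish on a product of infinite sets. So for $j\ge2$ we can choose transcendental elements $\xi_j'\in\xi_j+k[\xi_1]$ such that the polynomial $\phi(T,\xi_2',\dots,\xi_n')$ in $T$ is non-zero. Then we choose $\xi_1'\in\xi_1+k[\xi_2']$ with $\phi(\xi_1',\dots,\xi_n')\ne0$. These two triangular substitutions compose to the required $\alpha$.

Put $D'':=D\cap\alpha^{-1}(F)$ and $D':=D\setminus D''$. Then $\alpha(D')$ is thin and disjoint from $F$, and $x\notin\overline{D''}$. We move $D'$ by $\alpha$, and apply the induction hypothesis to $D''$ and the proper closed set $F\cup\overline{\alpha(D')}$.
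\end{proof}

\begin{prp}\label{cancel}
Let $X_1$, $X_2$ and $D$ be varieties with $\dim D<n$ and $X_1\sqcup D\approx\Af^n\approx X_2\sqcup D$. Then $X_1\approx X_2$.
\end{prp}
\begin{proof}
There are thin subsets $D_1,D_2\subseteq\Af^n$ with $\Af^n\setminus D_i\approx X_i$, and a piecewise isomorphism $\theta:D_1\to D_2$. It suffices to find a piecewise automorphism of $\Af^n$ which carries $D_1$ onto $D_2$.

By Lemma \ref{moving} there are a finite set $S\subseteq D_1$ of closed points and a thin set $D_3$, disjoint from $D_1\cup D_2$, with
$$D_1\setminus S\approx D_3\approx D_2\setminus\theta(S).$$
Two disjoint piecewise isomorphic subsets are exchanged by a piecewise automorphism which is the identity elsewhere. Composing two such exchanges gives a piecewise automorphism $\beta$ with $\beta(D_1\setminus S)=D_2\setminus\theta(S)$.

The finite sets of closed points $\beta(S)$ and $\theta(S)$ are both disjoint from $D_2\setminus\theta(S)$. They have the same residue fields over $k$, counted with multiplicity. Hence some piecewise automorphism $\gamma$, which is the identity outside $\beta(S)\cup\theta(S)$, carries $\beta(S)$ onto $\theta(S)$. Then $\gamma\beta(D_1)=D_2$.
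\end{proof}

\end{document}
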